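# Short Proofs of the Optimality of Natural and Permutation Encoding for Discrete Degraded Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**—Consider a degraded broadcast channel (DBC) whose transmitter encodes each message with its own codebook and merges the codewords symbol by symbol. Xie, Courtade and Wesel proved that simple merging rules achieve capacity for the multi-receiver broadcast Z channel, for input-symmetric DBCs, and for discrete multiplication DBCs. This paper gives short, self-contained proofs of all three results. The Z channel is handled by comparing a concave function with a chord, and the input-symmetric DBC by one averaging step. For the multiplication DBC, the chain rule splits every superposition rate pair exactly into a Z-channel part and a group part, so the third result follows from the first two. No convex envelope, duality argument, or cardinality bound is needed.

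**Index Terms**—Degraded broadcast channel, natural encoding, permutation encoding, broadcast Z channel, input symmetry, discrete multiplication.

## I. Introduction

### A. Background

The capacity region of a DBC was determined by Cover [1], Bergmans [2] and Gallager [3]. In the usual optimal scheme, the codebook of a stronger receiver depends on the codewords of the weaker ones. Cover [4] also studied schemes in which independent codewords are merged by a single-letter function. When that function is the operation by which the channel applies its noise, the scheme is called *natural encoding* (NE) [10].

NE is optimal for Gaussian channels [5], binary-symmetric channels [6], and discrete additive channels [8]. The last of these results builds on the conditional entropy bound of Witsenhausen and Wyner [7], who also introduced input symmetry. Xie, Griot, Vila Casado and Wesel [9] added the two-receiver broadcast Z channel by a perturbation argument.

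Xie, Courtade and Wesel [10] then proved the three theorems considered here. They develop a conditional entropy bound $F^*$ in nine propositions and evaluate it by duality and convex envelopes. The multi-receiver result also uses a multi-letter form of $F^*$ and an induction with error terms. The multiplication result uses two nested envelopes. Envelopes remain the standard tool for evaluating such regions [11], as in the treatment of the related Poisson channel in [12]. The proofs in [10] appear to be the only ones available for the three theorems.

### B. Contributions

This paper gives new proofs of the following main results of [10]:

1. NE achieves the capacity region of the broadcast Z channel with any number of receivers. This includes the converse for a prescribed input distribution [10, Theorem 5].
2. Permutation encoding achieves the capacity region of every two-receiver input-symmetric DBC. Hence NE does so for group-operation DBCs [10, Theorem 8 and Corollary 2].
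3. NE achieves the capacity region of every two-receiver discrete multiplication DBC [10, Theorem 10].

As in [10], time sharing is allowed in the last two results and is not needed in the first. The two worked parametric examples of [10] are not rederived.

Each proof starts from an arbitrary choice of auxiliary random variables and constructs independent encoders that do at least as well. Two steps account for most of the saving.

- **Lemma 1** is the single-letter case of [10, Lemma 1], and its supporting line is the tangent found there. Dividing by the input probability and choosing the slope from the point of contact reduces its proof to the position of a chord. No envelope has to be computed.
- **Lemma 4** splits both rates at once, before any optimization. The idea of combining the Z and group cases comes from [10], where the grouping rule for entropy is applied inside a Lagrangian. Applying it to conditional entropies removes the nested envelopes.

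The remaining ingredients are familiar. Lemma 2 follows the pattern of the converses in [5] and [6], with Lemma 1 in the role of Mrs. Gerber's Lemma. Lemma 3 is the symmetrization idea of [7], [8] and [10], applied directly to the rates.

### C. Organization

Section II recalls the two standard coding bounds that are used. Sections III, IV and V treat the broadcast Z channel, the input-symmetric DBC and the discrete multiplication DBC, respectively. Section VI concludes the paper. The Appendix proves the standard outer bound in the form needed here.

### D. Notation

All alphabets are finite, logarithms are natural, and $h$ is the binary entropy function. A $K$-receiver DBC is written $X\to Y_1\to\cdots\to Y_K$. Error probabilities depend only on the marginal channels, so this is taken to be a Markov chain. Inequalities between vectors are componentwise, and $R'$ *dominates* $R$ if $R\le R'$. Rates are nonnegative.

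## II. Inner and Outer Bounds

**Proposition 1** (see [2], [4]). *Let $V_1,\dots,V_K$ be independent and let $X$ be a function of them. Independent random codebooks drawn from the laws of the $V_j$, merged by this function and decoded successively, achieve rates arbitrarily close to*

$$
I(V_j;Y_j\mid V_{j+1},\dots,V_K),\qquad j=1,\dots,K. \tag{1}
$$

This is the usual random-coding bound. Receiver $j$ decodes layers $K,K-1,\dots,j$ in turn, and degradedness makes each layer at least as easy for it as for the intended receiver.

For the outer bound, consider a Markov chain

$$
U_{K+1}\to U_K\to\cdots\to U_2\to U_1=X\to(Y_1,\dots,Y_K)
$$

in which $U_{K+1}$ is constant. Its *superposition tuple* $J$ has entries

$$
J_j=I(U_j;Y_j\mid U_{j+1})=H(Y_j\mid U_{j+1})-H(Y_j\mid U_j)\ge 0. \tag{2}
$$

For $K=2$ we write $U=U_2$ and

$$
J(U,X)=\big(I(X;Y_1\mid U),\ I(U;Y_2)\big).
$$

In that case the pair (1) equals $J(V_2,X)$.

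**Proposition 2** (Gallager [3]). *Suppose a sequence of codes achieves $R$. For the code of length $n$ there is a superposition tuple with $R_j\le J_j+\epsilon_n$ for all $j$, where $\epsilon_n\to0$. Its input $X$ has the average distribution of the $n$ transmitted symbols.*

A proof is included in the Appendix.

In each family of encoders below, the tuple (1) is a continuous function of parameters in a compact set. These tuples therefore form a compact set with a compact convex hull, and $\epsilon_n$ disappears in the limit. To prove a family optimal, it thus suffices to **dominate every superposition tuple by a tuple of the family**, or by an average of such tuples when time sharing is allowed.

## III. Broadcast Z Channels

The $K$-receiver broadcast Z channel has binary input and outputs, with

$$
\Pr(Y_j=1\mid X=0)=0,\qquad \Pr(Y_j=1\mid X=1)=\beta_j,
$$

where $1\ge\beta_1\ge\dots\ge\beta_K\ge0$. The labels 0 and 1 are interchanged relative to [10], so the OR used there becomes a product. Define

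$$
f_j(t)=\frac{h(\beta_jt)}{t},\qquad 0<t\le1.
$$

Since $xh'(x)-h(x)=\ln(1-x)$,

$$
f_j'(t)=\frac{\ln(1-\beta_jt)}{t^2},\qquad 0<t<1. \tag{3}
$$

In particular, $f_j$ is strictly decreasing when $\beta_j>0$.

NE transmits $X=V_1\cdots V_K$, where the $V_j$ are independent and $\Pr(V_j=1)=p_j$. Put $t_0=1$, $t_j=p_1\cdots p_j$ and $q=t_K=\Pr(X=1)$. Let $\rho(p)$ denote the tuple (1), which is zero if $q=0$.

Suppose $q>0$. The event $V_{j+1}=\dots=V_K=1$ has probability $q/t_j$. On this event $X$ is Bernoulli$(t_j)$, and off it $X=0$. Hence

$$
\rho_j(p)=qf_j(t_j)-qf_j(t_{j-1}). \tag{4}
$$

Every sequence $1=t_0\ge t_1\ge\dots\ge t_K=q>0$ occurs, with $p_j=t_j/t_{j-1}$.

**Theorem 1.** *The capacity region of the broadcast Z channel consists of the tuples dominated by $\rho(p)$ for some $p\in[0,1]^K$. Moreover, if $R$ is achieved by codes whose average fraction of ones tends to $q$, then:*

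*i) $R\le\rho(p)$ for some $p$ with $p_1\cdots p_K=q$;*

*ii) if $\beta_K>0$, there is no $p$ with $p_1\cdots p_K=q$ such that $R\ge\rho(p)$ and $R\ne\rho(p)$.*

Part ii) is the converse as stated in [10, Theorem 5]. We prove two lemmas first.

**Lemma 1.** *Let $U\to X\to(Y_i,Y_j)$ be a Markov chain, with $\beta_i\ge\beta_j>0$ and $q=\Pr(X=1)$. For $0<t\le1$,*

$$
H(Y_i\mid U)=qf_i(t)\quad\Longrightarrow\quad H(Y_j\mid U)\ge qf_j(t).
$$

*Proof:* For $t=1$, the conclusion is $H(Y_j\mid U)\ge H(Y_j\mid X)$, which holds by data processing. For $t<1$, choose $\lambda\in(0,1]$ so that

$$
(1-\beta_it)^\lambda=1-\beta_jt. \tag{5}
$$

The line $1-\beta_js$ meets the concave curve $(1-\beta_is)^\lambda$ at $s=0$ and $s=t$. It therefore lies weakly below the curve on $[0,t]$ and weakly above it on $[t,1]$. By (3),

$$
(f_j-\lambda f_i)'(s)=\frac1{s^2}\ln\frac{1-\beta_js}{(1-\beta_is)^\lambda},
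$$

so $f_j-\lambda f_i$ attains its minimum over $(0,1]$ at $t$. Multiplying by $s$ gives

$$
h(\beta_js)-\lambda h(\beta_is)\ge s\,\big[f_j(t)-\lambda f_i(t)\big],
$$

which also holds at $s=0$. Substitute $s=\Pr(X=1\mid U)$, whose mean is $q$, and take expectations:

$$
H(Y_j\mid U)-\lambda H(Y_i\mid U)\ge qf_j(t)-\lambda qf_i(t).
$$

The terms containing $\lambda$ cancel by hypothesis. ∎

**Lemma 2.** *Every superposition tuple with $\Pr(X=1)=q$ is dominated by $\rho(p)$ for some $p$ with $p_1\cdots p_K=q$.*

*Proof:* If $q=0$, the tuple is zero. Let $q>0$. For each $j$,

$$
qf_j(1)=H(Y_j\mid X)\le H(Y_j\mid U_{j+1})\le H(Y_j)=qf_j(q).
$$

By continuity there is $t_j\in[q,1]$ with $H(Y_j\mid U_{j+1})=qf_j(t_j)$. We may take $t_K=q$, because $U_{K+1}$ is constant. We may also take $t_j=q$ whenever $\beta_j=0$. Set $t_0=1$. Then

$$
H(Y_j\mid U_j)\ge qf_j(t_{j-1}).
$$

Indeed, this is an equality if $j=1$ or $\beta_j=0$, and otherwise it is Lemma 1 with $i=j-1$ and $U=U_j$. By (2),

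$$
0\le J_j\le qf_j(t_j)-qf_j(t_{j-1}).
$$

If $\beta_j>0$, this forces $t_j\le t_{j-1}$, since $f_j$ is strictly decreasing. If $\beta_j=0$, then $t_j=q\le t_{j-1}$. The upper bounds therefore form a tuple (4). ∎

*Proof of Theorem 1:* Proposition 1 gives achievability. Proposition 2 and Lemma 2 give a parameter vector $p$ for each block length. Passing to a convergent subsequence proves the converse and part i).

Suppose part ii) fails for some $p$. By part i), there is $p'$ with the same product $q$ such that $\rho(p')\ge\rho(p)$, strictly in some coordinate $d$. In particular $q>0$, and (4) gives

$$
f_j(t'_j)-f_j(t_j)\ge f_j(t'_{j-1})-f_j(t_{j-1})
$$

for all $j$, strictly for $j=d$. Each $f_j$ is strictly decreasing and $t'_0=t_0$. Hence $t'_j\le t_j$ for $j=1,\dots,K$ in turn, with strict inequality for $j\ge d$. This contradicts $t'_K=t_K=q$. ∎

## IV. Input-Symmetric Degraded Broadcast Channels

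**Definition 1.** A permutation $g$ of the input alphabet of a two-receiver DBC is a *symmetry* if there are output permutations $\pi_1,\pi_2$ such that

$$
\Pr\big(Y_j=\pi_j(y)\mid X=g(x)\big)=\Pr(Y_j=y\mid X=x)
$$

for all $j,x,y$. The symmetries form a group. The DBC is *input-symmetric* if this group is transitive.

### A. Permutation encoding and its optimality

Call a set of symmetries *balanced* if, for $\Gamma$ uniform on the set, $\Gamma(x)$ is uniform for every input $x$. In an input-symmetric DBC the whole group is balanced, because the symmetries taking $x$ to any given $x'$ form a coset of the stabilizer of $x$. The "smallest transitive subsets" of [10] are the balanced sets of least size.

Fix any balanced set. *Permutation encoding* takes $V_2=\Gamma$ uniform on this set and $V_1=V$ with an arbitrary law $r$ on the input alphabet. It transmits $X=\Gamma(V)$, which is uniform.

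Let $H_j(r)$ be the entropy of $Y_j$ when the input has law $r$, and let $\mu$ be the uniform law. Applying a symmetry to the input does not change $H_j$. By transitivity, $c=H(Y_1\mid X=x)$ does not depend on $x$. Under permutation encoding, $H(Y_j\mid\Gamma)=H_j(r)$ and $H(Y_j)=H_j(\mu)$. The pair (1) is therefore

$$
\sigma(r)=\big(H_1(r)-c,\ \ H_2(\mu)-H_2(r)\big). \tag{6}
$$

Its second entry is a mutual information, so $H_2(r)\le H_2(\mu)$ for every $r$.

**Lemma 3.** *For an input-symmetric DBC and any Markov chain $U\to X\to(Y_1,Y_2)$,*

$$
J(U,X)\le \mathbb E\,\sigma(r_U),
$$

*where $r_u$ is the law of $X$ given $U=u$.*

*Proof:* Using $H(Y_2)\le H_2(\mu)$,

$$
\begin{aligned}
I(X;Y_1\mid U)&=\mathbb E\,H_1(r_U)-c,\\
I(U;Y_2)&=H(Y_2)-\mathbb E\,H_2(r_U)\le H_2(\mu)-\mathbb E\,H_2(r_U).
\end{aligned}
$$

The right-hand sides are the entries of $\mathbb E\,\sigma(r_U)$. ∎

Lemma 3 and Section II give the following theorem.

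**Theorem 2.** *The capacity region of an input-symmetric DBC consists of the pairs dominated by a convex combination of the pairs $\sigma(r)$. It is achieved by permutation encoding over any balanced set, with time sharing.*

### B. Group-operation DBCs

A *group-operation DBC* on a finite group $G$ has $Y_1=XN_1$ and $Y_2=Y_1N_2$, where $X,N_1,N_2$ are independent and $G$-valued.

**Corollary 1.** *NE with time sharing achieves the capacity region of every group-operation DBC.*

*Proof:* Multiplying the input on the left by $g\in G$ multiplies both outputs on the left by $g$. The left translations are therefore symmetries, and they form a balanced set. Permutation encoding over this set transmits the product $X=V_2V_1$, which is NE. ∎

## V. Discrete Multiplication Degraded Broadcast Channels

**Definition 2.** Adjoin to a finite group $G$ an element $0$ with $0x=x0=0$ for all $x$. A *discrete multiplication DBC* has $Y_1=XN_1$ and $Y_2=Y_1N_2$, where $X,N_1,N_2$ are independent and take values in $G\cup\{0\}$.

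The definition in [10] also requires $G$ to be commutative, which is not needed here.

### A. Splitting the rates

Two simpler channels are contained in this one.

- The indicators $S=\mathbf 1\{X\ne0\}$ and $B_j=\mathbf 1\{Y_j\ne0\}$ form a broadcast Z channel $S\to B_1\to B_2$, with $\beta_1=\Pr(N_1\ne0)$ and $\beta_2=\Pr(N_1N_2\ne0)$.
- Let $\tilde N_i$ have the law of $N_i$ given $N_i\ne0$, chosen arbitrarily on $G$ if $N_i$ is always zero. These noises define a group-operation DBC $\tilde X\to\tilde Y_1\to\tilde Y_2$.

Write $J_Z$ and $J_G$ for the superposition pairs of these two channels. Write $\rho$ and $\sigma$ for their NE pairs (4) and (6), and let $D=\operatorname{diag}(\beta_1,\beta_2)$.

**Lemma 4.** *Let $(U,X)$ be independent of the noises, with $q=\Pr(X\ne0)>0$. Let $(\tilde U,\tilde X)$ have the law of $(U,X)$ given $X\ne0$. Then*

$$
J(U,X)=J_Z(U,S)+qD\,J_G(\tilde U,\tilde X). \tag{7}
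$$

*Proof:* Let $A$ be a constant, $U$, or $X$, and let $\tilde A$ be the corresponding constant, $\tilde U$, or $\tilde X$. If $\beta_j>0$, then

$$
H(Y_j\mid A)=H(B_j\mid A)+q\beta_j\,H(Y_j\mid A,B_j=1) \tag{8}
$$

$$
\phantom{H(Y_j\mid A)}=H(B_j\mid A)+q\beta_j\,H(\tilde Y_j\mid\tilde A). \tag{9}
$$

The reasons are these:

- Equation (8) is the chain rule, since $B_j$ is a function of $Y_j$, $\Pr(B_j=1)=q\beta_j$, and $Y_j=0$ when $B_j=0$.
- For (9), the event $B_j=1$ says that $X\ne0$ and that $N_i\ne0$ for all $i\le j$. Conditioning on it replaces $(U,X)$ by $(\tilde U,\tilde X)$ and these $N_i$ by $\tilde N_i$, and it preserves their independence.

If $\beta_j=0$, then (9) reads $0=0$. Now apply (9) to each term of

$$
J(U,X)=\big(H(Y_1\mid U)-H(Y_1\mid X),\ \ H(Y_2)-H(Y_2\mid U)\big),
$$

and use $H(B_1\mid X)=H(B_1\mid S)$. ∎

### B. Optimality of the NE scheme

Take four independent variables: $S_1\sim\text{Bernoulli}(p_1)$, $S_2\sim\text{Bernoulli}(p_2)$, $V$ with law $r$ on $G$, and $\Gamma$ uniform on $G$. Identify 1 with the identity of $G$. The NE scheme uses

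$$
V_1=S_1V,\qquad V_2=S_2\Gamma,\qquad X=V_2V_1 .
$$

**Theorem 3.** *This scheme achieves the pair*

$$
\tau(p,r)=\rho(p)+p_1p_2\,D\,\sigma(r). \tag{10}
$$

*The capacity region of the discrete multiplication DBC consists of the pairs dominated by a convex combination of the pairs $\tau(p,r)$. Thus NE with time sharing achieves the capacity region.*

*Proof:* When $\Pr(X\ne0)=0$ all rates are zero, so we exclude this case in both directions.

For achievability, apply Lemma 4 with $U=V_2$ and $q=p_1p_2$. Here $S=S_1S_2$, and $\Gamma$ is independent of $S_1$, $S_2$ and the noises. Hence $J_Z(V_2,S)=J_Z(S_2,S)=\rho(p)$. Given $X\ne0$, the pair $(V_2,X)$ has the law of $(\Gamma,\Gamma V)$, so the group part is $\sigma(r)$. This proves (10).

For the converse, take any $(U,X)$ and let $q=\Pr(X\ne0)$. Lemma 2 gives $p$ with $p_1p_2=q$ and $J_Z(U,S)\le\rho(p)$. Lemma 3 gives $J_G(\tilde U,\tilde X)\le\mathbb E\,\sigma(r_{\tilde U})$, where $r_u$ is the law of $\tilde X$ given $\tilde U=u$. By (7),

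$$
J(U,X)\le\rho(p)+qD\,\mathbb E\,\sigma(r_{\tilde U})=\mathbb E\,\tau(p,r_{\tilde U}).
$$

The right-hand side is an average of NE pairs, and Section II completes the proof. ∎

Equation (10) also explains the parameter choices found in [10] for maximizing $\lambda R_1+R_2$ when $\beta_2>0$. Whatever $p$ is, it is optimal to choose $r$ to maximize $(\lambda\beta_1/\beta_2)\sigma_1(r)+\sigma_2(r)$. For fixed $q=p_1p_2$, the parameter $p_1$ enters only through $-q(f_2-\lambda f_1)(p_1)$. By the proof of Lemma 1, any $p_1\in[q,1)$ satisfying $(1-\beta_1p_1)^\lambda=1-\beta_2p_1$ is then optimal.

## VI. Conclusions

The optimality theorems of [10] follow from the standard DBC bounds and three elementary facts. A concave curve lies above its chord, a symmetric channel permits averaging over conditional input laws, and entropy splits according to whether a symbol is zero. The proofs construct the optimal encoders directly from the auxiliary random variables.

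Lemma 2 holds for any number of receivers, and the identity (9) concerns one receiver at a time. The restriction to two receivers in Theorem 3 therefore comes only from the group part. This paper does not determine for which groups and noise laws NE remains optimal with three or more receivers.

## Appendix: Proof of Proposition 2

The argument is Gallager's [3]. Let $W_1,\dots,W_K$ be the independent uniform messages, and let $Y_j^i$ denote the first $i$ outputs at receiver $j$. Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Write $X,Y_1,\dots,Y_K$ for the symbols at time $Q$, so that $X$ has the average input distribution. Set $U_1=X$ and

$$
U_{j+1}=\big(Q,\ W_{j+1},\dots,W_K,\ Y_j^{Q-1},\dots,Y_K^{Q-1}\big),\qquad j=1,\dots,K.
$$

For $j\ge2$, $U_{j+1}$ is a function of $U_j$. Since the channel is memoryless, $U_2\to X\to(Y_1,\dots,Y_K)$ is a Markov chain. The variables therefore form the chain of Section II, except that $U_{K+1}$ is not yet constant. We have

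$$
R_j-\epsilon_n\le\tfrac1n\big[H(Y_j^n\mid W_{j+1},\dots,W_K)-H(Y_j^n\mid W_j,\dots,W_K)\big] \tag{11}
$$

$$
=H(Y_j\mid Q,W_{j+1},\dots,W_K,Y_j^{Q-1})-H(Y_j\mid Q,W_j,\dots,W_K,Y_j^{Q-1}) \tag{12}
$$

$$
\le H(Y_j\mid U_{j+1})-H(Y_j\mid U_j). \tag{13}
$$

The reasons are these:

- Inequality (11) follows from Fano's inequality and the independence of the messages.
- Equation (12) is the chain rule.
- The first terms of (12) and (13) are equal, because the past outputs of the weaker receivers are generated from $Y_j^{Q-1}$ by independent noise.
- The second entropy in (12) is at least $H(Y_j\mid U_j)$. For $j\ge2$, $U_j$ contains all the conditioning variables. For $j=1$, those variables affect $Y_1$ only through $X$.

Finally, replacing $U_{K+1}$ by a constant can only increase $H(Y_K\mid U_{K+1})$. ∎
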